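\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{question}[lem]{Question}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

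\begin{document}

\title{The number of semidualizing modules over a Cohen-Macaulay ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semidualizing modules, multiplicity, divisor class groups, Brill-Noether theory}
\subjclass[2020]{Primary 13C14, 13D07; Secondary 13C20, 13H15, 14H51, 14N15}

\begin{abstract}
A local ring has only finitely many semidualizing modules. We determine how large their number can be over Cohen-Macaulay local rings that contain a field and have multiplicity at most $e$. For domains, the logarithm of the maximum has order exactly $e^{3/2}$. For arbitrary such rings it lies between constant multiples of $e^2$ and $e^2\log e$. We also find all the semidualizing modules over the cone on a very general curve with a very general line bundle of degree at least the genus. The nontrivial ones form Brill-Noether loci in the divisor class group and are counted by Castelnuovo's numbers.
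\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Much of the homological algebra of a Cohen-Macaulay local ring $R$ rests on two dualities, one with respect to $R$ and one with respect to a canonical module $\omega$. Both modules are \emph{semidualizing}: they are finitely generated modules $C$ for which multiplication identifies $R$ with $\Hom_R(C,C)$ and $\Ext_R^{\geq1}(C,C)=0$. Such modules were considered independently by Foxby~\cite{foxby}, Vasconcelos~\cite{vasconcelos}, and Golod~\cite{golod}. Write $\s_0(R)$ for the set of their isomorphism classes.

Vasconcelos~\cite[p.~97]{vasconcelos} asked whether $\s_0(R)$ is finite. Sather-Wagstaff~\cite{sw} embedded this set in the divisor class group when $R$ is a normal domain, and computed it for determinantal rings and several related rings. Finiteness was then proved by Christensen and Sather-Wagstaff~\cite{csw} for Cohen-Macaulay local rings containing a field, and by Nasseh and Sather-Wagstaff~\cite{nsw} for all local rings. Neither paper estimates the size of the set.

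\begin{question}\label{q1}
How many semidualizing modules can a Cohen-Macaulay local ring of multiplicity $e$ have?
\end{question}

The computations in the literature suggest a small answer. The basic construction takes a tensor product of $n$ non-Gorenstein algebras and chooses the free or the canonical module on each factor; see~\cite[Sec.~4]{sw}, and~\cite{swss} for ladder determinantal rings. This gives $2^n$ modules over a ring of type at least $2^n$, and so never more than $e$. We show that the true answer is superexponential, and we find its exponent.

Let $\sigma(e)$ be the supremum of $\card\s_0(R)$ over all Cohen-Macaulay local rings that contain a field and have multiplicity at most $e$. Let $\sigma_{\dom}(e)$ be the supremum over those that are domains.

\begin{thm}\label{thmA}
There is a constant $c>0$ such that, for all large $e$,
\[ 2^{c\,e^{3/2}}\leq\sigma_{\dom}(e)\leq e\cdot 8^{e^{3/2}}. \]
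\end{thm}

\begin{thm}\label{thmB}
There is a constant $c>0$ such that, for all large $e$,
\[ 2^{c\,e^{2}}\leq\sigma(e)\leq e^{2e^2}. \]
If only the modules $C$ with $e(C)=e(R)$ are counted, then the same lower bound holds and the upper bound improves to $e\cdot9^{e^2}$.
\end{thm}

The upper bounds are proved in Section~\ref{sec3}, in a form that also takes the type into account. The lower bounds are in Theorems~\ref{thm:artin} and~\ref{thm:domain}. They come from Artinian algebras with $\m^3=0$ and from one-dimensional domains, respectively.

The new modules arise in the following way. Begin with a tensor product and one of its standard semidualizing modules, and deform the ring and the module together. The very general deformation of the module is still semidualizing. However, the map that forgets the module can have very large degree, so that one ring carries many of these modules at once. For cones over curves this degree is a classical number, and the divisor class group allows a complete classification. The next result is contained in Theorem~\ref{thm:curve}.

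\begin{thm}\label{thmC}
Let $(X,L)$ be a very general pair consisting of a smooth complex projective curve of genus $g\geq2$ and a line bundle of degree $d\geq g$. Let $R$ be the local ring at the vertex of $\bigoplus_{n\geq0}H^0(X,L^n)$. Then $R$ has a semidualizing module other than $R$ and $\omega$ if and only if
\[ g=ab\qquad\text{and}\qquad d=(a+1)(b+1) \]
for some integers $a,b\geq2$. In this case the other semidualizing modules correspond bijectively to the line bundles $A$ on $X$ with $\{h^0(A),h^1(A)\}=\{a,b\}$.
\end{thm}

Our general upper bound is an effective form of the open orbit argument of Voigt~\cite{voigt} and Happel~\cite{happel}, which was brought to this subject in~\cite{csw}. The bound for domains uses a degeneration instead. The degree estimates needed for the lower bounds occupy Section~\ref{sec4}. They start from the Schubert calculus count of subrepresentations of a general quiver representation, due to Crawley-Boevey~\cite{cb} and developed by Derksen, Schofield, and Weyman~\cite{dsw}. Background material is collected in Section~\ref{sec2}.

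\section{Background}\label{sec2}

Rings are commutative and Noetherian, and modules are finitely generated.

\begin{para}\label{para:sd}
Let $R$ be a Cohen-Macaulay local ring. Its semidualizing modules are maximal Cohen-Macaulay. We use the following facts.
\begin{enumerate}[\quad(a)]
\item\label{sd:a}
Let $C$ be an $R$-module and $R\to S$ a local homomorphism that is either flat, or surjective with kernel generated by a sequence regular on both $R$ and $C$. Then $C$ is semidualizing if and only if $C\otimes_RS$ is, and the induced map $\s_0(R)\to\s_0(S)$ is injective; see~\cite[(4.5),(4.9)]{fsw}.
\item\label{sd:b}
Assume that $R$ has a canonical module $\omega$ and that $C$ is semidualizing. Then $C^\dagger=\Hom_R(C,\omega)$ is semidualizing, evaluation $C\otimes_RC^\dagger\to\omega$ is bijective, and $\Tor^R_{\geq1}(C,C^\dagger)=0$; see~\cite[(2.12)]{christensen} and~\cite[(3.1)]{gerko}. Hence, if $C$ and $C^\dagger$ are minimally generated by $a$ and $b$ elements, then $ab$ is the type of $R$.
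\item\label{sd:c}
A semidualizing module is isomorphic to an ideal if and only if it is free of rank $1$ at every minimal prime. This always holds when $R$ is a domain; see~\cite[(3.1)]{sw}.
\end{enumerate}
\end{para}

\begin{para}\label{para:bezout}
Two forms of B\'ezout's inequality over an algebraically closed field are needed. A subset of $\mathbb{A}^m$ defined by any number of polynomials of degree at most $D$ has at most $D^m$ irreducible components~\cite[(2.3)]{hs}. The closure of the image of a variety under a linear projection has degree at most that of the variety~\cite[Lem.~2]{heintz}.
\end{para}

\begin{para}\label{para:deg}
Outside of Section~\ref{sec3}, varieties are irreducible and defined over $\cc$. A property holds at a \emph{very general} point if it holds off a countable union of proper closed subsets.

Let $\varphi\colon Y\dashrightarrow Y'$ be a rational map between varieties of equal dimension. Its \emph{degree} is the cardinality of a general fibre, which is $0$ when $\varphi$ is not dominant.
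\begin{enumerate}[\quad(a)]
\item\label{deg:a}
A property of very general points of $Y$ holds at every point of a very general fibre, because no proper closed subset of $Y$ dominates $Y'$.
\item\label{deg:b}
If $\varphi$ is a morphism and $Y'$ is smooth, then every fibre has at most $\deg\varphi$ isolated points. Indeed, near each such point $\varphi$ is open in the analytic topology.
\end{enumerate}
\end{para}

\begin{lem}\label{lem:open}
Let $T$ be a variety, $\mathcal R$ a commutative $\mathcal O_T$-algebra, and $\mathcal C$ an $\mathcal R$-module, with both locally free of finite rank over $\mathcal O_T$. If the fibre $\mathcal C_t$ is semidualizing over $\mathcal R_t$ for one $t\in T$, then this is so for very general $t$.
\end{lem}

\begin{proof}
The bar construction gives a complex of vector bundles
\[ 0\to\mathcal R\to\mathcal Hom(\mathcal C,\mathcal C)\to\mathcal Hom(\mathcal R\otimes\mathcal C,\mathcal C)\to\mathcal Hom(\mathcal R^{\otimes2}\otimes\mathcal C,\mathcal C)\to\cdots \]
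with all operations taken over $\mathcal O_T$. Its fibre at $t$ is exact if and only if $\mathcal C_t$ is semidualizing. Exactness at any one position is an open condition on $t$.
\end{proof}

\section{Semidualizing modules as irreducible components}\label{sec3}

In this section $(R,\m,k)$ is a Cohen-Macaulay local ring containing a field, with multiplicity $e$ and type $r$. Recall that $r\leq e$. There is a flat local homomorphism to a complete ring $R'$ with maximal ideal $\m R'$ and algebraically closed residue field. This extension preserves multiplicities, the type, and the property of having rank $1$. By~\ref{para:sd}\eqref{sd:a} we may therefore assume in both proofs that $R$ is a complete $k$-algebra and $k$ is algebraically closed.

\begin{thm}\label{thm:upper}
One has $\card\s_0(R)\leq(re)^{re}$. Furthermore, at most $r\cdot3^{re+e^2}$ classes $[C]\in\s_0(R)$ satisfy $e(C)=e$.
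\end{thm}

\begin{proof}
After factoring out a minimal reduction of $\m$, we may assume that $R$ is Artinian of length $e$. Multiplicities of semidualizing modules become lengths.

Fix a factorization $r=ab$. The space $\Hom_R(R^a,\omega^b)$ has dimension $re$ over $k$. Let $Y_\lambda$ be its locally closed subset of maps with $k$-rank $\lambda$. This is open in a set defined by minors of size $\lambda+1$, so it has at most $(\lambda+1)^{re}$ irreducible components by~\ref{para:bezout}.

Let $C$ be semidualizing of length $\lambda$ with $a$ minimal generators, and set
\[ U_C=\{\psi\in Y_\lambda\mid\operatorname{Im}\psi\cong C\}. \]
By~\ref{para:sd}\eqref{sd:b} the socle of $C$ has dimension $b$. Thus $C$ embeds in $\omega^b$, and $U_C$ is nonempty. The images of the maps in $Y_\lambda$ form a vector bundle with an action of $R$. Since $\Ext^1_R(C,C)=0$, the isomorphism class of $C$ is open in the space of $R$-module structures on $k^\lambda$ by Voigt's theorem~\cite{voigt}. Hence $U_C$ is open in $Y_\lambda$. Disjoint open sets cannot meet the same irreducible component, so there are at most $(\lambda+1)^{re}$ such classes $[C]$.

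If $a=1$ or $b=1$, then $C$ is $R$ or $\omega$. This proves the first bound for $r\leq3$. When $a,b\geq2$, the module $C$ is a proper quotient of $R^a$ and a proper submodule of $\omega^b$, so $\lambda+1\leq e\sqrt r$. For $r\geq4$ it follows that
\[ \card\s_0(R)\leq2+r(e\sqrt r)^{re+1}\leq(re)^{re}. \]

For the second bound take $\lambda=e$. Write $\psi$ as a block matrix $(\psi_{ij})_{i,j=1,2}$ over $k$, with $\psi_{11}$ of size $e\times e$. For general bases of $R^a$ and $\omega^b$, the open subset of $Y_e$ where $\psi_{11}$ is invertible meets each of the finitely many sets $U_C$. This subset is isomorphic to
\[ \{(\psi,\theta)\mid\theta\psi_{11}=1,\ \psi_{22}=\psi_{21}\theta\psi_{12}\}\subseteq\mathbb{A}^{re+e^2}, \]
which has at most $3^{re+e^2}$ components. Now sum over the divisors $a$ of $r$.
\end{proof}

For ideals, the matrices $\psi$ that occur are limits of matrices of rank one. This leads to a smaller exponent.

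\begin{thm}\label{thm:ideal}
The ring $R$ has at most $r\cdot8^{e\sqrt r}$ isomorphism classes of semidualizing ideals. In particular, this number bounds $\card\s_0(R)$ when $R$ is a domain.
\end{thm}

\begin{proof}
By~\ref{para:sd}\eqref{sd:c} we may assume that $d=\dim R$ is positive. The classes in question are finite in number, and their nonfree loci have dimension less than $d$. Take a general minimal reduction $x_1,\ldots,x_d$ of $\m$. The zero set of $x_1,\ldots,x_{d-1}$ meets these loci at most in $\m$, so the modules still have rank $1$ modulo this sequence. We may therefore assume that $R$ is free of rank $e$ over $V=k[\![x]\!]$. Let $K$ be the fraction field of $V$, and let a bar denote reduction modulo $x$.

Fix a factorization $r=ab$ and consider the $K$-bilinear map
\[ \mu\colon(R_K)^a\times(\omega_K)^b\to\Mat_{a\times b}(\omega_K),\qquad(c,w)\mapsto(c_iw_j) \]
as a morphism of affine spaces over $K$. Let $Y_K$ be the closure of its image, which is a cone. The unit group of $R_K$ has dimension $e$ and acts on the fibres by $(c,w)\mapsto(uc,u^{-1}w)$, freely at a general point. Thus $\dim Y_K\leq e(a+b-1)$. Also, $Y_K$ is the closure of a linear projection of the cone over the Segre variety $\pp^{ea-1}\times\pp^{eb-1}$. Hence~\ref{para:bezout} gives
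\[ \deg Y_K\leq\binom{ea+eb}{ea}=\sum_i\binom{ea}{i}\binom{eb}{i}\leq\sum_i\frac{(e\sqrt r)^{2i}}{(i!)^2}\leq\exp(2e\sqrt r)\leq8^{e\sqrt r}. \]
Let $Y$ be the closure of $Y_K$ in the affine space over $V$ given by the free module $\Mat_{a\times b}(\omega)$. This is a cone, flat over $V$, so its closed fibre $\ol Y$ has the same dimension and degree as $Y_K$.

Let $C$ be a semidualizing ideal with $a$ minimal generators. Since $C_K\cong R_K$ and $C^\dagger_K\cong\omega_K$, both $C$ and $C^\dagger$ are $V$-free of rank $e$. For $c\in C^a$ and $f\in(C^\dagger)^b$, the matrix $(f_j(c_i))$ is in the image of $\mu$, so its reduction $\psi$ lies in $\ol Y$. Restricting to generating sequences, we obtain a morphism $(\ol c,\ol f)\mapsto\psi$ on a nonempty open subset of an affine space of dimension $e(a+b)$. Let $O_C\subseteq\ol Y$ be its image.

The matrix $\psi$ represents the composition
\[ \ol R{}^a\xrightarrow{\ \ol c\ }\ol C\xrightarrow{\ \ol f\ }\ol\omega{}^b. \]
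The first map is surjective. The second is injective because the $\ol f_j$ generate $\Hom_{\ol R}(\ol C,\ol\omega)$. Thus $\operatorname{Im}\psi\cong\ol C$, and two pairs give the same $\psi$ exactly when they differ by an automorphism of $\ol C$, that is, by a unit of $\ol R$. It follows that $O_C$ is an irreducible constructible set of dimension $e(a+b-1)$. It is therefore dense in a component of $\ol Y$ of maximal dimension. By~\ref{para:sd}\eqref{sd:a} nonisomorphic modules give disjoint sets $O_C$, and hence different components. Their number is at most $\deg\ol Y$. Summing over $a$ completes the proof.
\end{proof}

\section{Matrix equations with many solutions}\label{sec4}

We exhibit a fixed system of quadratic equations in $N\times N$ matrices whose number of solutions is exponential in $N^2$, and we apply it to a problem about sums of matrices of rank one. The first lemma allows us to discard unwanted variables.

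\begin{lem}\label{lem:subq}
Let $F\colon W\dashrightarrow W$ be a rational self-map of a vector space. Let $L\subseteq W$ be a translate of a linear subspace $L_0$ such that $F$ is regular at some point of $L$ and $F(L)\subseteq L_0$. Let $\pi\colon L\to W'$ be a surjective affine map with linear part $\pi_0$, and let $F'$ be a polynomial self-map of the vector space $W'$ with $\pi_0F=F'\pi$ on $L$. Then
\[ \deg(\id+\tau F)\geq\deg(\id+\tau F') \]
for all but finitely many $\tau\in\cc$.
\end{lem}

\begin{proof}
Set $\varphi=\id+\tau F$ and $\varphi'=\id+\tau F'$. Fix a point of $L$ where $F$ is regular. The Jacobian determinant of $\varphi$ there is a polynomial in $\tau$ with constant term $1$; exclude its roots. Then $\varphi$ restricts to a dominant self-map of $L$, and $\varphi$ is \'etale at every point of a general fibre of this restriction. Hence $\deg\varphi\geq\deg(\varphi|_L)$ by~\ref{para:deg}\eqref{deg:b}.

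Since $\pi\varphi=\varphi'\pi$, the map $\varphi|_L$ factors through the projection to $L$ of
\[ \{(y,w)\in L\times W'\mid\pi(y)=\varphi'(w)\}. \]
This set is an affine bundle over $W'$, so it is irreducible of dimension $\dim L$. Its projection to $L$ has degree $\deg\varphi'$, and thus $\deg(\varphi|_L)\geq\deg\varphi'$.
\end{proof}

For $N\geq10$ set $\Delta(N)=(4/3)^{\nu(\nu-1)}$, where $\nu=\lfloor N/5\rfloor$.

\begin{prop}\label{prop:quad}
There are integers $\beta_{hfg}=\beta_{hgf}$, for $1\leq f,g,h\leq18$, such that for every $N\geq10$ the self-map $\Theta$ of $\Mat_N(\cc)^{18}$ given by
\[ \Theta(M)_h=M_h+\sum_{f,g}\beta_{hfg}M_fM_g \]
has degree at least $\Delta(N)$.
\end{prop}

\begin{proof}
Name the eighteen matrices $X,Y$ and $A_t,B_t,E_t,H_t$ for $t=1,\ldots,4$. With $M\circ M'=MM'+M'M$, let $\Theta$ fix each $A_t$ and $E_t$ and act on the rest by
\begin{align*}
B_t&\mapsto B_t-A_t\circ Y, & X&\mapsto X-H_1\circ E_1-H_2\circ E_2,\\
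H_t&\mapsto H_t-X\circ B_t, & Y&\mapsto Y-E_3\circ H_3-E_4\circ H_4.
\end{align*}
Divide the rows and columns into blocks of sizes $\nu,3\nu,\nu,N-5\nu$. Let $L$ be the linear subspace on which each matrix is supported in the block shown below.
\[
\begin{array}{c|c|c|c|c|c}
X & Y,\,B_t & A_t & H_t & E_1,\,E_2 & E_3,\,E_4\\ \hline
(1,2)&(2,3)&(2,2)&(1,3)&(3,2)&(2,1)
\end{array}
\]
On $L$, each product $M\circ M'$ in the definition of $\Theta$ equals $MM'$, and $\Theta(L)\subseteq L$. The map $F=\Theta-\id$ is homogeneous quadratic, so $\id+\tau F$ is conjugate to $\Theta$ by a scalar for every $\tau\neq0$. Lemma~\ref{lem:subq} therefore gives $\deg\Theta\geq\deg(\Theta|_L)$.

Identify each matrix with its supporting block. Consider the fibre of $\Theta|_L$ over a point with general $A_t$, with $B_t=0$ and $H_t=0$, and with
\[ X=Y^T=(I\ 0\ 0),\qquad E_1=E_3^T=(0\ I\ 0),\qquad E_2=E_4^T=(0\ 0\ I). \]
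Its points correspond to the pairs consisting of a block row $X=(I,X_1,X_2)$ and a block column $Y=(I;Y_1;Y_2)$ such that
\[ X_t=XA_tY\quad\text{and}\quad Y_t=XA_{t+2}Y\qquad\text{for } t=1,2. \]
Each left side has the form $XDY$ for a constant matrix $D$. So the equations say that $XA'_tY=0$ for four general matrices $A'_t$ of size $3\nu\times3\nu$.

The pairs $(X,Y)$ form an open cell in $G\times G$, where $G$ is the Grassmannian of $\nu$-planes in $\cc^{3\nu}$. Let $\mathcal S$ be the tautological bundle. The $A_t'$ give a general section of the globally generated bundle $(\mathcal S^*\boxtimes\mathcal S^*)^{\oplus4}$, whose rank $4\nu^2$ equals $\dim(G\times G)$. Hence the zero scheme is finite and reduced, and it lies in the cell. By~\cite[I.4, Ex.~5]{macdonald} its cardinality is
\[ \int_{G\times G}\Bigl(\sum_\lambda\sigma_\lambda\otimes\sigma_{\hat\lambda}\Bigr)^4. \]
Here $\lambda$ runs over the partitions in a $\nu\times\nu$ square, $\hat\lambda$ is the transpose of the complement of $\lambda$, and $\sigma_\lambda$ is the Schubert class. All terms in the expansion are nonnegative. The partitions $\rho=(\nu-1,\ldots,1,0)$ and $\hat\rho=(\nu,\ldots,2,1)$ are interchanged by $\lambda\mapsto\hat\lambda$. Thus the cardinality is at least $m^2$, where $m=\int_G\sigma_\rho^2\sigma_{\hat\rho}^2$.

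Let $V_\lambda$ be the irreducible representation of $\GL_\nu$ with highest weight $\lambda$. The number $m$ is the multiplicity of $\det^{2\nu}$ in $V_\rho^{\otimes2}\otimes V_{\hat\rho}^{\otimes2}$. As $V_{\hat\rho}\cong V_\rho^*\otimes\det^\nu$, we have $m=\dim\End_{\GL_\nu}(V_\rho\otimes V_\rho)$. This is at least the number of irreducible summands of $V_\rho\otimes V_\rho$, counted with multiplicity. Weyl's formula
\[ \dim V_\lambda=\prod_{i<j}\Bigl(1+\frac{\lambda_i-\lambda_j}{j-i}\Bigr) \]
has $p=\binom\nu2$ factors and gives $\dim(V_\rho\otimes V_\rho)=4^p$. The sum $\sum_{i<j}(\lambda_i-\lambda_j)/(j-i)$ is linear in $\lambda$, and the coefficient $\sum_{j\neq i}1/(j-i)$ of $\lambda_i$ decreases with $i$. If $V_\lambda$ is a summand of $V_\rho\otimes V_\rho$, then $2\rho$ dominates $\lambda$, so this sum is at most its value $2p$ at $2\rho$. The inequality of arithmetic and geometric means now yields $\dim V_\lambda\leq3^p$. Hence $m\geq(4/3)^p$, and the result follows from~\ref{para:deg}\eqref{deg:b}.
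\end{proof}

\begin{para}\label{para:mu}
Let $\Sigma$ be the variety of $n\times(n+1)$ matrices of rank at most $1$; it has dimension $2n$. Let $E_0$ be a vector space of dimension $2n$, and set $m=n(n+1)$. The morphism
\begin{gather*}
\mu_n\colon E_0^m\times\Sigma^m\to E_0^m\times\bigl(E_0\otimes\Mat_{n\times(n+1)}(\cc)\bigr),\\
((z_i),(G_i))\mapsto\Bigl((z_i),\sum_iz_i\otimes G_i\Bigr)
\end{gather*}
has source and target of equal dimension.
\end{para}

\begin{prop}\label{prop:mu}
Set $s=342$. For $n\geq11$ one has $\deg\mu_n\geq\Delta(n-1)^{\lfloor n/s\rfloor}$.
\end{prop}

\begin{proof}
We first recall how Kronecker's theory decomposes a general pencil. Fix distinct scalars $t_0,\ldots,t_n$ and consider the map
\begin{equation}\label{eq:pencil}
\Sigma^{n+1}\to\Mat_{n\times(n+1)}(\cc)^2,\qquad(G_i)\mapsto(U,V)=\Bigl(\sum_iG_i,\sum_it_iG_i\Bigr).
\end{equation}
For any pair $(U,V)$, let $\kappa(t)$ be the column of signed maximal minors of $tU-V$, so that $V\kappa(t)=tU\kappa(t)$. Call the pair \emph{regular} if $\kappa(t_0),\ldots,\kappa(t_n)$ is a basis of $\cc^{n+1}$. In this case let $q_0,\ldots,q_n$ be the dual basis of rows. The matrices $G_i=U\kappa(t_i)q_i$ give a preimage of $(U,V)$. Regular pairs exist, as we check below, and the dimensions agree. So~\eqref{eq:pencil} is birational. The rational function $\Psi(U,V)=\sum_it_i^2G_i$ is defined at every regular pair, and with $S=\sum_it_i\kappa(t_i)q_i$ one has
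\[ US=V\qquad\text{and}\qquad\Psi(U,V)=VS. \]

Now take a regular pair of the form
\[ U=(I_n\ \ 0),\qquad V=V(y,c,M)=\begin{pmatrix}y\\ c\quad M\quad0\end{pmatrix}, \]
where $y$ is a row of length $n+1$, $c$ is a column of length $n-1$, and $M\in\Mat_{n-1}(\cc)$. The first $n$ rows of $S$ are those of $V$. Hence the last $n-1$ rows of $\Psi(U,V)$ are
\begin{equation}\label{eq:square}
cy+(Mc\quad M^2\quad0).
\end{equation}
Let $J$ be a nilpotent Jordan block of size $n-1$, and fix a cyclic vector $c$ for $J$. For $M=J$ and $y=(0,\ldots,0,1)$, the vector $\kappa(t)$ is a nonzero constant multiple of $(t^{n-1};\sum_{j=0}^{n-2}t^{n-2-j}J^jc;t^n)$. Its entries form a basis for the polynomials of degree at most $n$, so this pair is regular. The same holds with $-c$ in place of $c$.

Let $\Theta$ be the map of Proposition~\ref{prop:quad} for $N=n-1$. Let $\lambda_1,\ldots,\lambda_{171}$ be the linear forms $M\mapsto M_f+M_g$ with $1\leq f\leq g\leq18$. Together they determine $M$. Since $\beta_{hfg}=\beta_{hgf}$, polarization provides scalars $\gamma_{kl}$ such that
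\[ \lambda_k(\Theta(M)-M)=\sum_l\gamma_{kl}\lambda_l(M)^2. \]
Let $W$ be the space of $s$ pairs $(U_{k,\pm},V_{k,\pm})$, and define $F\colon W\dashrightarrow W$ by
\[ F_{k,\pm}=\Bigl(0,\ \frac12\sum_l\gamma_{kl}\bigl(\Psi(U_{l,+},V_{l,+})+\Psi(U_{l,-},V_{l,-})\bigr)\Bigr). \]
Let $L\subseteq W$ be the affine subspace of points with
\[ U_{k,\pm}=(I_n\ \ 0),\qquad V_{k,\pm}=V(y_k,\pm c,\lambda_k(M)) \]
for arbitrary rows $y_k$ and arbitrary $M\in\Mat_{n-1}(\cc)^{18}$. Let $\pi$ send such a point to $M$. Taking every $M_f=J/2$ shows that $F$ is regular somewhere on $L$. When~\eqref{eq:square} is averaged over the two signs, the terms involving $c$ cancel. Thus the hypotheses of Lemma~\ref{lem:subq} hold with $F'=\Theta-\id$, and we may fix $\tau\neq0$ such that $\deg(\id+\tau F)\geq\Delta(n-1)$.

Compose $\id+\tau F$ with $s$ copies of~\eqref{eq:pencil}. Each of the $2s$ matrix coordinates of the composition is a linear combination, with constant coefficients, of the $s(n+1)$ matrices $G_i$. So there are vectors $z_i\in\cc^{2s}$ for which the map $(G_i)\mapsto\sum_iz_i\otimes G_i$ on $\Sigma^{s(n+1)}$ has degree at least $\Delta(n-1)$.

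Finally, write $E_0$ as a direct sum of $\lfloor n/s\rfloor$ copies of $\cc^{2s}$ and some copies of $\cc^2$. Use the vectors just found in each summand of the first kind, and the $n+1$ vectors $(1,t_i)$ in each summand of the second kind. This gives $n(n+1)$ vectors. Over them $\mu_n$ is a product of the maps considered above, so it has a finite fibre with at least $\Delta(n-1)^{\lfloor n/s\rfloor}$ points. Apply~\ref{para:deg}\eqref{deg:b}.
\end{proof}

\section{Analysis of three families}\label{sec5}

We start with cones over curves, where the method is simplest and the answer is exact.

\begin{para}\label{para:cone}
Let $X$ be a smooth complex projective curve of genus $g\geq2$ with canonical bundle $K_X$, and let $L$ be a line bundle of degree $d>0$. For a line bundle $A$ set $\Gamma(A)=\bigoplus_{n\in\zz}H^0(A\otimes L^n)$. The ring $R=\Gamma(\mathcal O_X)$ is a two-dimensional normal graded domain with canonical module $\Gamma(K_X)$. The functor $\Gamma$ induces an isomorphism $\Pic(X)/\zz[L]\cong\Cl(R)$; see~\cite{watanabe}. With $\m$ the irrelevant ideal, \cite[(3.4),(3.12)]{sw} identifies $\s_0(R_\m)$ with the subset $\s_0(R)$ of this group.

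Suppose that $g=ab$ with $a,b\geq2$. Let $W_{a,b}(X)$ be the set of line bundles $A$ with $h^0(A)=a$ and $h^1(A)=b$. These have degree $(a-1)(b+1)$ and Brill-Noether number zero. For general $X$ there are exactly
\[ N(a,b)=g!\prod_{i=0}^{a-1}\frac{i!}{(b+i)!} \]
of them, and for each one the Petri map
\[ H^0(A)\otimes H^0(K_X\otimes A^{-1})\to H^0(K_X) \]
is bijective; see~\cite[Ch.~V, \S1]{acgh}. The moduli space of pairs $(X,A)$ with $A\in W_{a,b}(X)$ and bijective Petri map is \'etale over the moduli stack of curves~\cite[Ch.~XXI]{acg}. It is irreducible, since Eisenbud and Harris~\cite{eh} proved that the monodromy on $W_{a,b}(X)$ is transitive.
\end{para}

\begin{thm}\label{thm:curve}
Assume that $d\geq g$ and that $(X,L)$ is very general.
\begin{enumerate}[\quad\rm(a)]
\item If $g=ab$ and $d=(a+1)(b+1)$ for integers $a,b\geq2$, then
\[ \s_0(R)=\{[R],[\omega]\}\cup\{[\Gamma(A)]\mid A\in W_{a,b}(X)\cup W_{b,a}(X)\}. \]
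This set has $2+N(a,b)$ elements when $a=b$, and $2+2N(a,b)$ otherwise.
\item In all other cases $\s_0(R)=\{[R],[\omega]\}$.
\end{enumerate}
\end{thm}

\begin{proof}
The positive powers of $L$ are nonspecial, so the Hilbert series of $R$ is $H_R(t)=h(t)/(1-t)^2$ with $h(t)=1+(d-g-1)t+gt^2$. Let $C=\Gamma(A)$ be semidualizing, with $A$ twisted so that $C$ begins in degree $0$. Write $H_C(t)=f(t)/(1-t)^2$, where $f\in\zz[t]$ and $f(1)=d$. From~\ref{para:sd}\eqref{sd:b} we have $H_CH_{C^\dagger}=H_RH_\omega$. Graded duality gives $H_{C^\dagger}(t)=H_C(t^{-1})$ and $H_\omega(t)=H_R(t^{-1})$, and therefore
\[ f(t)f(t^{-1})=h(t)h(t^{-1}). \]
In particular $f=f_0+f_1t+f_2t^2$ has degree $2$. Comparing Hilbert functions gives $h^0(A)=f_0$ and $\chi(A)=f_0-f_2$.

If $f=h$, then $A$ has degree $0$ and a nonzero section, so $C\cong R$. If $f=t^2h(t^{-1})$, then the same argument applies to $C^\dagger$, so $C\cong\omega$. By unique factorization these are the only possibilities when $h$ is irreducible over $\mathbb{Q}$. Otherwise $h=(1+at)(1+bt)$ for integers $a,b$, which are positive because $ab=g$ and $a+b\geq-1$. The only further possibilities are then
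\[ f=(a+t)(1+bt)\qquad\text{and}\qquad f=(1+at)(b+t). \]
They are new only when $a,b\geq2$, and they place $A$ in $W_{a,b}(X)$ or $W_{b,a}(X)$. This proves (b) and one containment in (a).

For the other containment we construct one example and deform it. Let $S_a$ be the determinantal ring defined by the $2$-minors of a generic $2\times(a+1)$ matrix over $\cc$. It is Cohen-Macaulay of dimension $a+2$, with an isolated singularity. The numerators of the Hilbert series of $S_a$ and of its suitably shifted canonical module are $1+at$ and $a+t$. Let $R_0$ be the quotient of $S_a\otimes_\cc S_b$ by $a+b+2$ general linear forms. The singular locus of $\operatorname{Proj}(S_a\otimes_\cc S_b)$ has dimension $\max\{a,b\}+1$, so $X_0=\operatorname{Proj}R_0$ is a smooth curve by Bertini's theorem. Since $R_0$ is Cohen-Macaulay, it is a normal domain and is the section ring of $L_0=\mathcal O_{X_0}(1)$. Its Hilbert series shows that $X_0$ has genus $ab$ and that $L_0$ is nonspecial of degree $d$.

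By~\ref{para:sd}\eqref{sd:a}, the module $\omega_{S_a}\otimes_{S_a}R_0$ is semidualizing. Its Hilbert series has numerator $(a+t)(1+bt)$, so it is $\Gamma(A_0)$ for some $A_0\in W_{a,b}(X_0)$. The Petri map of $A_0$ is bijective, being the degree $0$ part of the isomorphism in~\ref{para:sd}\eqref{sd:b}.

Thus $(X_0,L_0,A_0)$ belongs to the space $T$ of triples $(X,L,A)$ in which $\deg L=d$ and $A\in W_{a,b}(X)$ has bijective Petri map. This space is irreducible by~\ref{para:cone}. Pass to a connected \'etale neighborhood of our triple that carries a universal family. After shrinking it, $L$ is nonspecial throughout and has two sections with no common zero. These form a regular sequence on $R$ and on $\Gamma(A)$. The Hilbert function of $R$ is constant in the family. So is that of $\Gamma(A)$, because $A$ and $K_X\otimes A^{-1}$ both have degree less than $d$. Hence the quotients by the two sections form a family as in Lemma~\ref{lem:open}. That lemma and~\ref{para:sd}\eqref{sd:a} show that $\Gamma(A)$ is semidualizing at a very general point of $T$. By~\ref{para:deg}\eqref{deg:a}, it is semidualizing for every $A\in W_{a,b}(X)$ when $(X,L)$ is very general. Interchanging $a$ and $b$ gives the remaining modules.

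All these bundles $A$, and the bundles $K_X\otimes A^{-1}$, have degree strictly between $0$ and $d$. Their classes in $\Pic(X)/\zz[L]$ therefore differ from one another and from $[R]$ and $[\omega]$. Since $g\geq2$, the polynomial $h$ is not symmetric, so $[R]\neq[\omega]$. This gives the count.
\end{proof}

For instance, genus $6$ and degree $12$ give a normal surface singularity with $12$ semidualizing modules, and genus $9$ and degree $16$ give one with $44$; compare~\cite[(4.13)]{sw}. We turn next to Artinian rings.

\begin{thm}\label{thm:artin}
For each $n\geq4$ there is a standard graded $\cc$-algebra $R$ with $\m^3=0$, of length $\ell=(3n+1)(111n+1)$, that has at least $\Delta(n^2)$ nonisomorphic semidualizing modules of length $\ell$.
\end{thm}

\begin{proof}
Let $I=I_0\sqcup I_1\sqcup I_2$ and $A=A_0\sqcup A_1\sqcup A_2$ be finite sets, to be specified at the end. The subscripts are read modulo $3$.

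\emph{The rings.} Let $R=\cc\oplus R_1\oplus R_2$, where $R_1$ has basis $v_i$, $w_\alpha$ for $i\in I$ and $\alpha\in A$, and $R_2$ has the products $v_iw_\alpha$ as a basis. The remaining products are
\[ v_iv_k=\sum_{j,\alpha}S(i,k;j,\alpha)v_jw_\alpha,\qquad w_\alpha w_\beta=\sum_{m,\gamma}T(\alpha,\beta;m,\gamma)v_mw_\gamma. \]
Any arrays $S,T$ that are symmetric in their first two arguments define a commutative algebra. We require that, up to this symmetry,
\begin{align*}
&S\text{ is supported on }\textstyle\bigcup_rI_r\times I_{r+1}\times I_r\times A_r,\\
&T\text{ is supported on }\textstyle\bigcup_rA_r\times A_{r+1}\times I_{r+2}\times A_r.
\end{align*}
Let $X(i,j;\alpha,k)$ be an array supported on $\bigcup_rI_r\times I_r\times A_r\times I_{r+1}$. Given $X$ and $T$, define $S$ by setting
\begin{equation}\label{eq:S}
S(i,l;j,\gamma)=X(i,j;\gamma,l)+\sum_{\alpha,k,\beta,m}X(i,j;\alpha,k)X(l,k;\beta,m)T(\alpha,\beta;m,\gamma)
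\end{equation}
for $i,j\in I_r$, $l\in I_{r+1}$, and $\gamma\in A_r$. This gives a morphism $\Phi\colon(X,T)\mapsto(S,T)$ between affine spaces of equal dimension.

\emph{The modules.} Let $H(i,j;\alpha,k)$ equal $S(i,k;j,\alpha)$ on $\bigcup_rI_{r+1}\times I_r\times A_r\times I_r$, and let it equal $X(i,j;\alpha,k)$ elsewhere. Let $C=C_0\oplus C_1\oplus C_2$ have bases $\{c_j\}$, $\{u,c_{\alpha k}\}$, and $\{u_\alpha\}$ in degrees $0$, $1$, and $2$, where $j,k\in I$ and $\alpha\in A$. Set
\[ P(i,\alpha,j)=\sum_{\beta,m,\gamma}H(i,j;\beta,m)T(\alpha,\beta;m,\gamma)u_\gamma. \]
Consider a nonzero term with $\beta\in A_{r+1}$. The factor $H$ forces $m\in I_{r+1}\cup I_{r+2}$. The factor $T$ forces $(\alpha,m)$ to lie in $A_r\times I_{r+2}$ or in $A_{r+2}\times I_r$. So $m\in I_{r+2}$, the factor $H$ equals $X(i,j;\beta,m)$, and
\begin{equation}\label{eq:support}
i,j\in I_{r+1}\qquad\text{and}\qquad\alpha,\gamma\in A_r.
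\end{equation}
Let $R$ act on $C$, respecting degrees, by the rules
\begin{align*}
w_\alpha c_j&=c_{\alpha j}, & v_ic_j&=\delta_{ij}u+\sum_{\alpha,k}H(i,j;\alpha,k)c_{\alpha k},\\
w_\alpha u&=u_\alpha, & v_iu&=0,\\
w_\alpha c_{\beta k}&=\sum_\gamma T(\alpha,\beta;k,\gamma)u_\gamma, & v_ic_{\alpha j}&=(v_iw_\alpha)c_j=\delta_{ij}u_\alpha+P(i,\alpha,j).
\end{align*}

To see that $C$ is a module we must check that $y(y'c_j)=(yy')c_j$ for basis elements $y,y'$ of $R_1$. For $(y,y')=(v_i,w_\alpha)$ this is one of the rules, and for $(w_\alpha,v_i)$ it is the definition of $P$. The monomials $v_mw_\gamma$ that occur in $w_\alpha w_\beta$ or in $v_iv_l$ have $(m,\gamma)$ in $I_{r+2}\times A_r$ or in $I_r\times A_r$. For these $P(m,\gamma,j)=0$ by~\eqref{eq:support}. This settles the case $(w_\alpha,w_\beta)$, and it reduces the case $(v_l,v_i)$ to the equation
\[ \sum_\gamma H(i,j;\gamma,l)u_\gamma+\sum_{\alpha,k}H(i,j;\alpha,k)P(l,\alpha,k)=\sum_\gamma S(i,l;j,\gamma)u_\gamma. \]
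By~\eqref{eq:support} the middle sum vanishes unless $i,j\in I_r$ and $l\in I_{r+1}$ for some $r$. In that case the equation is~\eqref{eq:S}. In every other case it holds by the definition of $H$.

The module $C$ is generated by $C_0$, and both $R$ and $C$ have length $(\card I+1)(\card A+1)$. At $(X,T)=(0,0)$ one has $R=R'\otimes_\cc R''$ with $R'=\cc[v_i]/(v_i)_{i\in I}^2$ and $R''=\cc[w_\alpha]/(w_\alpha)_{\alpha\in A}^2$, and $C=\omega_{R'}\otimes_\cc R''$. This module is semidualizing. By Lemma~\ref{lem:open} and~\ref{para:deg}\eqref{deg:a}, for very general $(S,T)$ every point of $\Phi^{-1}(S,T)$ gives a semidualizing module over the one ring defined by $(S,T)$.

\emph{The modules are distinct.} The kernel of $R_1\otimes C_0\to C_1$ consists of the elements
\[ \sum_{i,j}\theta_{ij}\Bigl(v_i\otimes c_j-\sum_{\alpha,k}H(i,j;\alpha,k)w_\alpha\otimes c_k\Bigr)\qquad\text{with }\sum_i\theta_{ii}=0. \]
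Suppose that $X$ and $\wt X$ lie in the same fibre and give isomorphic modules. Passing to associated graded modules gives an element of $\GL(C_0)$ that carries one kernel to the other. Modulo the $w_\alpha$, it preserves the hyperplane of traceless matrices $\theta$, so it is a scalar. Thus the kernels coincide, which means that $H-\wt H=\delta_{ij}h(\alpha,k)$ for some array $h$. For $\alpha\in A_r$ and $i=j\in I_{r+1}$, both $H$ and $\wt H$ vanish. Hence $h=0$ and $X=\wt X$.

\emph{The degree of $\Phi$.} Let each $I_r$ be a copy of $\{1,\ldots,n\}$, and let $A_r=\Lambda_r\times\{1,\ldots,n\}$ for a set of labels $\Lambda_r$. For $p\in\Lambda_r$ let $X_p$ be the $n^2\times n^2$ matrix with entry $X(i,j;(p,\alpha),k)$ in row $(i,j)$ and column $(\alpha,k)$. Define $S_p$ likewise from $S(i,k;j,(p,\alpha))$. Given scalars $\kappa_{opq}$ for $o,p\in\Lambda_r$ and $q\in\Lambda_{r+1}$, take
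\[ T((p,\alpha),(q,\beta);m,(o,\gamma))=\kappa_{opq}\delta_{\beta\gamma}\delta_{m\alpha}. \]
Then~\eqref{eq:S} reads
\[ S_o=X_o+\sum_{p,q}\kappa_{opq}X_pX_q^\flat, \]
where $\flat$ is the involution defined by $(M^\flat)_{(\alpha,k),(\gamma,l)}=M_{(l,k),(\gamma,\alpha)}$.

We use $111$ labels: one label $\iota_r$ in each $\Lambda_r$, and labels $[h,t]\in\Lambda_{-t}$ for $1\leq h\leq18$ and $0\leq t\leq5$. Since $-5\equiv1\pmod3$, the scalars $\kappa_{opq}$ and the matrices $S_o$ can be chosen so that the equations become
\begin{gather*}
X_{\iota_r}=1,\qquad X_{[h,t]}-X_{\iota_{-t}}X_{[h,t-1]}^\flat=0\quad(1\leq t\leq5),\\
X_{[h,0]}+\sum_{f,g}\beta_{hfg}X_{[f,0]}X_{[g,5]}^\flat=W_h.
\end{gather*}
Here the $\beta_{hfg}$ are from Proposition~\ref{prop:quad} and the $W_h$ are general matrices. The first line gives $X_{[g,5]}^\flat=X_{[g,0]}$. So this fibre of $\Phi$ is in bijection with a general fibre of $\Theta$ for $N=n^2$, and $\deg\Phi\geq\Delta(n^2)$ by~\ref{para:deg}\eqref{deg:b}.
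\end{proof}

The last family consists of curve singularities.

\begin{thm}\label{thm:domain}
For each $n\geq11$ there is a one-dimensional local domain $D$ containing $\cc$, of multiplicity $(2n+1)(2n+3)$, such that
\[ \card\s_0(D)\geq\Delta(n-1)^{\lfloor n/342\rfloor}. \]
\end{thm}

The proof needs some preparation and is given in~\ref{para:proof}. We first deduce the remaining results of the introduction.

\begin{para}\emph{(Proof of Theorems~\ref{thmA} and~\ref{thmB}.)}
The upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:ideal} because $r\leq e$. For the lower bounds, take the largest $n$ for which the ring in Theorem~\ref{thm:domain}, respectively Theorem~\ref{thm:artin}, has multiplicity at most $e$. Then $n$ has order $e^{1/2}$. Since $\log\Delta(N)$ has order $N^2$, the logarithms of the two lower bounds have orders $n^3$ and $n^4$, respectively.\qed
\end{para}

Our arguments leave the following points open.

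\begin{question}
Is $\log\sigma(e)$ bounded by a constant multiple of $e^2$? Do the upper bounds hold in mixed characteristic? Is $\card\s_0(R)$ bounded in terms of the type alone?
\end{question}

\begin{para}\label{para:config}
Fix positive integers $a,b$ and vector spaces $A,B,E$ of dimensions $a,b,a+b+1$. A \emph{position} is a pair $i=(x,y)$ with $0\leq x\leq a$ and $0\leq y\leq b$. Let $\Omega$ be the ring of complex functions on the positions, with the pairing $(f,g)\mapsto\sum_if_ig_i$. Choose a basis $\xi_0,\ldots,\xi_a,\eta_1,\ldots,\eta_b$ of $E$ and set $\eta_0=0$. Let $\zeta\in E^*$ send each $\xi_x$ to $1$ and each $\eta_y$ to $0$.

A \emph{configuration} is a family of nonzero vectors $z_i\in E$, $p_i\in A$, $q_i\in B$, indexed by the positions and spanning the respective spaces, such that $\zeta(z_i)\neq0$ for all $i$ and
\begin{equation}\label{eq:config}
\sum_iz_i\otimes p_i\otimes q_i=0.
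\end{equation}
When the $p_i\otimes q_i$ span $A\otimes B$, this says that the Gale transform of the points $z_i$ lies on a Segre variety; see~\cite{ep}. Let $Z,P,Q\subseteq\Omega$ be the images of $E^*,A^*,B^*$ under evaluation. Equation~\eqref{eq:config} means that $ZP\subseteq Q^\perp$. Hence
\[ R=\cc+Zt+t^2\Omega[\![t]\!]\qquad\text{and}\qquad C=P+Q^\perp t+t^2\Omega[\![t]\!] \]
are a complete one-dimensional reduced local ring and a module over it. The ring depends only on the $z_i$.

With $z=(\zeta(z_i))\in\Omega$, the element $zt$ generates a reduction of the maximal ideal, so $e(R)=(a+1)(b+1)$. The quotients of $R$ and $C$ by this regular element are
\[ \cc\oplus Z/\cc z\oplus\Omega/zZ\qquad\text{and}\qquad P\oplus Q^\perp/zP\oplus\Omega/zQ^\perp. \]
These form vector bundles over any variety of configurations.

Choose bases $\alpha_1,\ldots,\alpha_a$ of $A$ and $\beta_1,\ldots,\beta_b$ of $B$, and define $\alpha_0,\beta_0$ by $\sum_{x=0}^a\alpha_x=0$ and $\sum_{y=0}^b\beta_y=0$. The \emph{grid} is the configuration
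\[ z^0_{xy}=\xi_x+\eta_y,\qquad p^0_{xy}=\alpha_x,\qquad q^0_{xy}=\beta_y. \]
For the grid, $R=R'\otimes_{\cc[\![t]\!]}R''$, where $R'=\cc+t\,\cc^{a+1}[\![t]\!]$ and $R''=\cc+t\,\cc^{b+1}[\![t]\!]$. The canonical module of $R'$ is $\omega'=U+t\,\cc^{a+1}[\![t]\!]$, where $U$ is the space of vectors with coordinate sum zero. One has $C=\omega'\otimes_{\cc[\![t]\!]}R''$, which is semidualizing. By Lemma~\ref{lem:open} and~\ref{para:sd}\eqref{sd:a}, the module $C$ is therefore semidualizing for a very general member of any irreducible family of configurations that contains the grid.

Suppose that two configurations with the same $z_i$ give isomorphic modules $C$ and $\wt C$. An isomorphism is multiplication by a unit of the total quotient ring. This is a unit of $\Omega[\![t]\!]$, since both modules generate the unit ideal there. Its constant term $u$ satisfies $uP=\wt P$ and $uQ^\perp=\wt Q^\perp$, and the latter gives $u^{-1}Q=\wt Q$. Consequently there are $g\in\GL(A)$ and $h\in\GL(B)$ such that
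\begin{equation}\label{eq:iso}
\wt p_i\otimes\wt q_i=gp_i\otimes hq_i\qquad\text{for all }i.
\end{equation}
\end{para}

\begin{para}\label{para:proof}\emph{(Proof of Theorem~\ref{thm:domain}.)}
Take $a=2n$ and $b=2n+2$. Set $J=\{1,\ldots,n\}$ and $K=\{1,\ldots,n+1\}$. For $j\in J$ and $k\in K$ write $j'=j+n$ and $k'=k+n+1$. Call the positions in $J\times K$ \emph{inner} and all others \emph{outer}. The inner vectors $z^0_{jk}$ span a subspace $E_0\subseteq E$ of dimension $2n$. We identify the span of the tensors $\alpha_j\otimes\beta_k$ with $\Mat_{n\times(n+1)}(\cc)$.

The plan is to move the outer positions until the inner part of the sum~\eqref{eq:config} is a general element of $E_0\otimes\Mat_{n\times(n+1)}(\cc)$. Proposition~\ref{prop:mu} then rewrites that part in many ways.

Let $\Lambda_{jk}$ be the set of outer positions of the form $(x,k)$ or $(j,y)$. Introduce scalar parameters $\varepsilon$, $s_{jk}$, $u_{jk}^x$, $v_{jk}^y$, and $\gamma_{jk}^i$, for $j,x\in J$, for $k,y\in K$, and for $i\in\Lambda_{jk}$. Modify the vectors $p^0_i,q^0_i$ by making all of the following additions, for every $(j,k)\in J\times K$.
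\begin{enumerate}[\quad(1)]
\item At $(j',k')$ add $\varepsilon s_{jk}\alpha_j$ to $p$, and add $\varepsilon\beta_k$ to $q$.
\item At $(x,k')$ with $x\in J$ add $u^x_{jk}\alpha_{j'}$ to $p$. At $(j',y)$ with $y\in K$ add $v^y_{jk}\beta_{k'}$ to $q$.
\item At $i=(x,k)\in\Lambda_{jk}$ add $\varepsilon^2\gamma^i_{jk}\alpha_j$ to $p$. At $i=(j,y)\in\Lambda_{jk}$ add $\varepsilon^2\gamma^i_{jk}\beta_k$ to $q$.
\end{enumerate}
Keep $z_{xy}=z^0_{xy}$ whenever $x=0$ or $y=0$. On a Zariski neighborhood of the origin in the parameter space, the tensors $p_{xy}\otimes q_{xy}$ with $x,y\geq1$ form a basis of $A\otimes B$. There~\eqref{eq:config} determines the other $z_{xy}$ as regular functions of the parameters. Subtract the equation for the grid from~\eqref{eq:config} and take the coefficient of $\alpha_j\otimes\beta_k$. This gives
\begin{equation}\label{eq:inner}
z_{jk}=z^0_{jk}-\varepsilon^2w_{jk},\qquad\text{where}\quad w_{jk}=s_{jk}z_{j'k'}+\sum_{i\in\Lambda_{jk}}\gamma^i_{jk}z_i.
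\end{equation}

For each $(j,k)$, the vectors $z_i^0$ with $i\in\Lambda_{jk}$ map to a basis of $E/E_0$. Indeed, in this quotient all the $\xi_j$ and $-\eta_k$ equal a single vector $\theta$. Our vectors become $\xi_x-\theta$ for $x\notin J$ and $\theta+\eta_y$ for $y\notin K$, and $\eta_0=0$. By the implicit function theorem, the conditions
\[ w_{jk}\in E_0\qquad\text{for all }(j,k)\in J\times K \]
define a set that is smooth at the origin, with $\varepsilon,s,u,v$ as local analytic coordinates. Let $Y$ be its irreducible component through the origin.

We claim that $(z_{jk})\colon Y\to E_0^{J\times K}$ is dominant. When $\varepsilon=0$ only the additions~(2) have an effect. Then $z_i=z_i^0$ except at the positions $(j',k')$, where
\[ z_{j'k'}=z^0_{j'k'}-\sum_{x\in J}u^x_{jk}z^0_{xk'}-\sum_{y\in K}v^y_{jk}z^0_{j'y}. \]
Project $w_{jk}$ to $E_0$ along the span of the $z^0_i$ with $i\in\Lambda_{jk}$. This span contains $\xi_j+\eta_{k'}$ and $\xi_{j'}+\eta_k$. So at the points of $Y$ with $\varepsilon=0$ we obtain
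\[ w_{jk}=-s_{jk}\Bigl(\xi_j+\eta_k+\sum_{x\in J}u^x_{jk}(\xi_x-\xi_j)+\sum_{y\in K}v^y_{jk}(\eta_y-\eta_k)\Bigr). \]
The vectors $\xi_j+\eta_k$, $\xi_x-\xi_j$, and $\eta_y-\eta_k$ span $E_0$. Hence $(\varepsilon,(w_{jk}))\colon Y\to\cc\times E_0^{J\times K}$ is a submersion at each point near the origin where $\varepsilon=0$ and no $s_{jk}$ vanishes. This map is therefore dominant, and the claim follows from~\eqref{eq:inner}. Equivalently, the map
\[ W\colon Y\to E_0\otimes\Mat_{n\times(n+1)}(\cc),\qquad W=\sum_{j,k}z_{jk}\otimes\alpha_j\otimes\beta_k \]
is dominant.

Let $\mathcal B\subseteq\Sigma^{J\times K}$ be the open set of those bases $(G_i)$ of $\Mat_{n\times(n+1)}(\cc)$ in which each $G_i$ can be written as $p_i\otimes q_i$ with $p_i$ of coordinate sum $1$. For a point of $Y\times\mathcal B$, keep the outer vectors supplied by $Y$. At the inner positions use these $p_i,q_i$, together with the unique $z_i\in E_0$ such that $\sum_iz_i\otimes G_i=W$. Equation~\eqref{eq:config} still holds. On an open subset of $Y\times\mathcal B$ we thus have an irreducible family of configurations containing the grid. By~\ref{para:config} its very general member gives a semidualizing module.

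Consider the map $Y\times\mathcal B\to Y\times E_0^{J\times K}$ that records the point of $Y$ and the inner vectors $z_i$. Since $W$ is dominant, a general fibre of this map is a general fibre of $\mu_n$. All the $z_i$ are constant along a fibre. By~\ref{para:deg}\eqref{deg:a}, a very general fibre therefore yields $\deg\mu_n$ semidualizing modules over a single ring $R$.

Suppose that two of them are isomorphic, and take $g,h$ as in~\eqref{eq:iso}. The two configurations agree at all outer positions, and $p_{x0}=\alpha_x$ for $0\leq x\leq a$. Thus $g$ preserves each of the lines $\cc\alpha_0,\ldots,\cc\alpha_a$, and so it is a scalar. The positions $(0,y)$ show in the same way that $h$ is a scalar. Any outer position gives $g\otimes h=1$, so the inner tensors $G_i$ agree as well. Hence the modules are pairwise nonisomorphic.

It remains to pass to a domain. Let $O$ be the semilocal ring of the affine line at $(a+1)(b+1)$ distinct points, with Jacobson radical $\mathfrak r$. Identify its completion with $\Omega[\![t]\!]$, so that $O/\mathfrak r^2=\Omega\oplus\Omega t$. Let $D\subseteq O$ be the preimage of $\cc\oplus Zt$. Then $O$ is module-finite over $D$, and $D$ is a one-dimensional Noetherian local domain with completion $R$. For each of our configurations, the preimage of $P\oplus Q^\perp t$ is a $D$-module with completion $C$. These modules are semidualizing by~\ref{para:sd}\eqref{sd:a}, and they are pairwise nonisomorphic. Thus $\card\s_0(D)\geq\deg\mu_n$, and Proposition~\ref{prop:mu} completes the proof.\qed
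\end{para}

\end{document}
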